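\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\renewcommand{\O}{\mathcal O}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\grn}{\mathfrak n}
\newcommand{\eps}{\epsilon}
\newcommand{\frob}{\mathrm{frob}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tX}{\widetilde X}
\newcommand{\tSel}{\widetilde{\Sel}}

\numberwithin{equation}{subsection}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

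\title[Framed Selmer groups and multiplicative reduction]
{Framed Selmer groups and the main conjecture at a multiplicative prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Skinner's theorem on the cyclotomic main
conjecture for ordinary newforms, which allows multiplicative reduction at
$p$. Like Skinner, we approximate by forms of good reduction. The
structure theory of Selmer groups used in his proof is replaced by a count
of generators and relations, carried out on the residual representation.
\end{abstract}

\maketitle

\section{Introduction}

Kato \cite{Kato} and Skinner--Urban \cite{SU} proved the cyclotomic
Iwasawa--Greenberg Main Conjecture for many $p$-ordinary newforms of level
prime to $p$. Skinner \cite{Sk} removed the restriction on the level, and
also a hypothesis on the $p$-adic Galois image. This note gives a simpler
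derivation of his theorem from the theorem of Kato and Skinner--Urban.

Let $p$ be an odd prime and $f=\sum a_n(f)q^n\in S_k(\Gamma_0(N))$ a newform
of weight $k\geq2$. Embed its coefficient field in a finite extension $L$
of $\Q_p$ with ring of integers $\O$, and assume that $f$ is ordinary, that
is, $a_p(f)\in\O^\times$. Let $\Gamma$ be the Galois group of the cyclotomic
$\Z_p$-extension of $\Q$ and put $\Lambda=\O[\![\Gamma]\!]$. Attached to $f$
are a residual Galois representation $\bar\rho_f$, a $p$-adic $L$-function
$\CL_f\in\Lambda$, and the Pontryagin dual $X(f)$ of a Selmer group, with
characteristic ideal $\Ch(f)\subset\Lambda$. A superscript $\Sigma$
indicates that Euler factors and local conditions are dropped at the primes
of $\Sigma\setminus\{p\}$. The definitions are in Section~\ref{prepare}.

\begin{thmA}[Skinner]
Let $p\geq 3$ and let $f$ be an ordinary newform as above. Assume that
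\begin{itemize}
\item[(i)] $k\equiv2\pmod{p-1}$;
\item[(ii)] $\bar\rho_f$ is irreducible;
\item[(iii)] $\bar\rho_f$ is ramified at some prime $q\neq p$ with
$q\parallel N$.
\end{itemize}
Then $X(f)$ is $\Lambda$-torsion and $\Ch(f)=(\CL_f)$ in $\Lambda$. More
generally, $X^\Sigma(f)$ is torsion and $\Ch^\Sigma(f)=(\CL_f^\Sigma)$ for
every finite set of primes $\Sigma$ containing $p$.
\end{thmA}

When $p\mid N$, Skinner's plan is to approximate $f$ modulo $p^m$ by
higher-weight members of its Hida family, whose level is prime to $p$, and
to compare Fitting ideals. We keep this plan. The difficulty in it is that
congruent modules need not have congruent characteristic ideals. In
\cite[\S2.3]{Sk} this is overcome by passing to imprimitive Selmer groups
and proving two structure theorems by methods of Greenberg \cite{Gr2}. The
first is the surjectivity of a global-to-local map. It uses $\Lambda$-adic
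duality, a compact Selmer group, and well-chosen specializations. The second
is the absence of finite submodules in the dual Selmer group. It uses the
first, together with a further theorem on the full global $H^1$. Both
require that the dual Selmer group be torsion.

Our proof uses neither. Rather than drop the local conditions at the bad
primes $\ell\neq p$, we \emph{frame} them: we record a local trivialization
of the cocycle as part of the data. The dual $\tX(f)$ of the resulting group
has three properties.
\begin{itemize}
\item[(a)] $\Ch(\tX(f))$ is $\Ch(f)$ times explicit nonzero Euler factors.
No surjectivity theorem is involved, because framing adds a submodule to the
Selmer group, and that submodule is a sum of local $H^0$'s.
\item[(b)] $\tX(f)/p^m$ depends only on the Galois representation modulo
$p^m$.
\item[(c)] $\tX(f)$ is the cokernel of a square matrix. Without the
condition at $p$ it has one more generator than relations, by Tate's Euler
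characteristic formula for $\bar\rho_f$. The condition at $p$ adds one
relation.
\end{itemize}
By (c) the Fitting ideal of $\tX(f)$ is its characteristic ideal, and the
passage to the limit is then one line. Duality and Euler characteristics are
applied only to finite modules. No torsion hypothesis is needed, and the
trivial zero in the split multiplicative case needs no special treatment.

There is a second simplification. The integral statement in \cite{SU}
assumes that the Galois image contains $\SL_2(\Z_p)$. In
\cite[\S2.5]{Sk} this assumption is avoided by going through Kato's proof
and weakening its hypotheses. We show by a matrix calculation that it
follows from (ii) and (iii), so that \cite{SU} can be quoted as it stands.

The deep inputs, namely the case $p\nmid N$, Hida theory, and the
two-variable $p$-adic $L$-function, are the same as in \cite{Sk}. We state
them below and do not reprove them. No lemma of \cite{Sk} is used. For the
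special value formulas that Skinner deduces from Theorem~A we refer to his
paper.

Several of the ideas have precedents. Enlarging a Selmer group by local
$H^0$'s to improve its base change properties comes from Nekov\'a\v r's
Selmer complexes \cite{Nek}. The count in (c) is modelled on the
presentations of deformation rings by Mazur \cite{Maz} and, relative to
local framings, by Kisin \cite{Kis}. We write the condition at $p$ using the
inertia group of the cyclotomic tower, as Greenberg did originally
\cite{Gr1}. Other ways of moving main conjectures along congruences are due
to Emerton--Pollack--Weston \cite{EPW}, who assume $\mu=0$, and to Fouquet
\cite{Fou} and Fouquet--Wan \cite{FW}, who work with determinants of
cohomology over Hecke algebras and deformation rings. Xu \cite{Xu1,Xu2} has
recently weakened the hypotheses of the main conjecture for $p\geq5$ and
$p\nmid N$.

\section{Preparing the ingredients}\label{prepare}

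Let $\varpi$ be a uniformizer of $\O$ and $\kappa=\O/\varpi$. Fix a
topological generator $\gamma$ of $\Gamma$ and put $t=\gamma-1$. Then
$\Lambda=\O[\![t]\!]$ has maximal ideal $\grn=(\varpi,t)$. A star denotes
the Pontryagin dual. We set $\Ch(Y)=0$ if $Y$ is a finitely generated
$\Lambda$-module that is not torsion; $\Ch$ remains multiplicative in short
exact sequences.

Write $G_\ell\supset I_\ell$ for decomposition and inertia groups in
$G_\Q$, $\frob_\ell$ for an arithmetic Frobenius, $\eps$ for the cyclotomic
character, and $\Psi:G_\Q\to\Gamma\subset\Lambda^\times$ for the projection.
For $\ell\ne p$ put $\gamma_\ell=\Psi(\frob_\ell)$; note that
$\gamma_\ell\neq1$. Throughout this section $f$ is an ordinary newform
satisfying (i) and (ii).

\subsection{Newforms and their Galois representations}\label{galois}

Let $\rho_f$ be the representation of $G_\Q$ on a two-dimensional
$L$-space $V_f$ with $\det\rho_f=\eps^{k-1}$ and
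$\tr\rho_f(\frob_\ell)=a_\ell(f)$ for $\ell\nmid Np$. It is odd. By (ii) a
stable lattice $T_f\subset V_f$ is unique up to scaling. Put
$\bar T=T_f/\varpi T_f$. We use the following standard local facts
\cite{Car,Wil}.
\begin{itemize}
\item $T_f$ has a $G_p$-stable line $T_f^+$ such that $T_f^-=T_f/T_f^+$ is
free of rank one and unramified. Thus $I_p$ acts on $T_f^+$ by
$\eps^{k-1}$.
\item If $\ell\neq p$ and $\ell\parallel N$, then $I_\ell$ acts
unipotently, and $V_f^{I_\ell}$ is a line on which $\frob_\ell$ acts by
$\ell a_\ell(f)$.
\item If $\ell\neq p$ and $\ell^2\mid N$, then $V_f^{I_\ell}=0$ and
$a_\ell(f)=0$.
\end{itemize}
If $p\mid N$, then $p\parallel N$ and $k=2$. Indeed $a_p(f)=0$ when
$p^2\mid N$, and $a_p(f)^2=p^{k-2}$ when $p\parallel N$.

\subsection{Selmer groups and their local conditions}

Fix a finite set of primes $\Sigma\ni p$. Put
$S=\Sigma\cup\{\ell\mid N\}$ and $\Sigma'=S\setminus\Sigma$, and let $G_S$
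be the Galois group of the maximal extension of $\Q$ unramified outside
$S\cup\{\infty\}$. Let
\[
\CM=T_f\otimes_\O\Lambda^*,\qquad \CM^-=T_f^-\otimes_\O\Lambda^*,
\]
with Galois acting on $\Lambda^*$ by $\Psi^{-1}$. These are divisible
$\Lambda$-modules, and $\CM[\grn]\cong\bar T$. Every nonzero submodule of
$\CM$ meets $\CM[\grn]$, so $\CM^{G_S}=0$ by (ii). The Iwasawa--Greenberg
Selmer group is
\[
\Sel^\Sigma(f)=\ker\Big\{H^1(G_S,\CM)\to
H^1(I_p,\CM^-)\times\prod_{\ell\in\Sigma'}H^1(I_\ell,\CM)\Big\}.
\]
Put $X^\Sigma(f)=\Sel^\Sigma(f)^*$ and $\Ch^\Sigma(f)=\Ch(X^\Sigma(f))$.
The superscript is omitted if $\Sigma=\{p\}$.

We first rewrite the local conditions. Let $J=\ker(\Psi|_{I_p})$. This is a
normal subgroup of $G_p$ that acts trivially on $\CM^-$. Write
$\Hom_{G_p}(J,-)$ for continuous equivariant homomorphisms, with $G_p$
acting on $J$ by conjugation.

\begin{lem}\label{at-p}
The restriction map $H^1(I_p,\CM^-)\to\Hom(J,\CM^-)$ is injective, and the
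$\Lambda$-module $\Hom_{G_p}(J,\CM^-)^*$ is cyclic.
\end{lem}

\begin{proof}
The kernel of restriction is $H^1(\Gamma,\CM^-)\cong\CM^-/t\CM^-=0$.

Let $A=\CM^-[\grn]$, an unramified line over $\kappa$. By Nakayama's lemma
for compact modules it is enough to show that
$\dim_\kappa\Hom_{G_p}(J,A)\le1$. With
$\Delta=G_p/J\cong\widehat\Z\times\Z_p$, inflation and restriction give
\[
0\to H^1(\Delta,A)\to H^1(G_p,A)\to\Hom_{G_p}(J,A)\to H^2(\Delta,A).
\]
The mod $p$ cyclotomic character is ramified, so $H^2(G_p,A)=0$ by local
duality. The local Euler characteristic formula then gives
$\dim H^1(G_p,A)=1+\dim A^{G_p}$. The groups $H^1(\Delta,A)$ and
$H^2(\Delta,A)$ have dimensions $2$ and $1$ if $A$ is the trivial module,
and vanish otherwise. In both cases the bound follows.
\end{proof}

\begin{lem}\label{at-l}
Let $\ell\in\Sigma'$. The map $H^1(G_\ell,\CM)\to H^1(I_\ell,\CM)$ is
injective, and $\Ch((\CM^{G_\ell})^*)$ is generated by the nonzero element
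\[
e_\ell(f)=1-\ell a_\ell(f)\gamma_\ell^{-1}.
\]
\end{lem}

\begin{proof}
The dual of $\CM^{I_\ell}$ is $B\otimes_\O\Lambda$, where $B$ is the module
of $I_\ell$-coinvariants of $\Hom_\O(T_f,\O)$. The transpose of
$1-\frob_\ell$ is $\theta=1-F\otimes\gamma_\ell^{-1}$, where $F$ is the
transpose of $\rho_f(\frob_\ell)$. The kernel of $\theta$ is dual to
$H^1(G_\ell/I_\ell,\CM^{I_\ell})$, which is the kernel of restriction. The
cokernel of $\theta$ is dual to $\CM^{G_\ell}$.

Filter $B$ by the submodules $\varpi^iB_{\mathrm{tors}}$, $i\geq0$. The top
graded piece of $B\otimes\Lambda$ is free over $\Lambda$, and the others are
free over $\kappa[\![t]\!]$. On each piece $\det\theta$ is a polynomial in
$\gamma_\ell^{-1}$ with constant term $1$. It is nonzero modulo $\varpi$,
because the nonconstant power series $\gamma_\ell\in\kappa[\![t]\!]$ is
transcendental over $\kappa$. So $\theta$ is injective on each piece, and
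has finite cokernel on all but the top one. Hence $\theta$ is injective, and
the characteristic ideal of its cokernel is generated by
$\det(1-\gamma_\ell^{-1}\frob_\ell\mid V_f^{I_\ell})$. This is $e_\ell(f)$
by \S\ref{galois}.
\end{proof}

\subsection{Framed Selmer groups}

For a discrete $G_S$-module $A$, let $\tH^i(A)$ be the cohomology of the
complex
\[
\mathrm{Cone}\Big(C^\bullet(G_S,A)\to
\bigoplus_{\ell\in\Sigma'}C^\bullet(G_\ell,A)\Big)[-1],
\]
where $C^\bullet$ denotes continuous cochains. A class in $\tH^1(A)$ is thus
represented by a global cocycle together with a trivialization of its
restriction to each $G_\ell$, $\ell\in\Sigma'$. Short exact sequences of
modules give long exact sequences for $\tH^\bullet$, and there is an exact
sequence
\begin{equation}\label{cone}
\cdots\to\tH^i(A)\to H^i(G_S,A)\to
\bigoplus_{\ell\in\Sigma'}H^i(G_\ell,A)\to\tH^{i+1}(A)\to\cdots.
\end{equation}
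In particular $\tH^0(A)=0$ for every submodule $A\subset\CM$. Define
\[
\tSel(f)=\ker\big\{\tH^1(\CM)\to\Hom_{G_p}(J,\CM^-)\big\},
\qquad \tX(f)=\tSel(f)^*,
\]
where the map forgets the trivializations, restricts to $J$, and projects to
$\CM^-$. Put $E(f)=\prod_{\ell\in\Sigma'}e_\ell(f)$, which is nonzero. The
next three results are the properties (a), (b), (c) of the introduction.

\begin{lem}\label{compare}
$\Ch(\tX(f))=E(f)\,\Ch^\Sigma(f)$.
\end{lem}

\begin{proof}
By the injectivity statements in Lemmas \ref{at-p} and \ref{at-l}, a class
in $H^1(G_S,\CM)$ lies in $\Sel^\Sigma(f)$ exactly when it vanishes in
$\Hom(J,\CM^-)$ and in $H^1(G_\ell,\CM)$ for all $\ell\in\Sigma'$. Since
$\CM^{G_S}=0$, the sequence \eqref{cone} gives an exact sequence
\begin{equation}\label{framing}
0\to\bigoplus_{\ell\in\Sigma'}\CM^{G_\ell}\to\tSel(f)\to
\Sel^\Sigma(f)\to0.
\end{equation}
Take duals and apply Lemma \ref{at-l}.
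\end{proof}

\begin{lem}\label{control}
For fixed $\Sigma$ and $S$, the $\Lambda$-module $\tX(f)/p^m\tX(f)$ depends
up to isomorphism only on the $\O[G_S]$-module $T_f/p^mT_f$.
\end{lem}

\begin{proof}
As $\CM$ is divisible and $\tH^0(\CM)=0$, we have
$\tH^1(\CM)[p^m]=\tH^1(\CM[p^m])$. The functor $\Hom_{G_p}(J,-)$ is left
exact. Therefore
\[
\tSel(f)[p^m]=\ker\big\{\tH^1(\CM[p^m])\to\Hom_{G_p}(J,\CM^-[p^m])\big\}.
\]
The right side depends only on $T_f/p^m$ and its quotient $T_f^-/p^m$. By
(i), $I_p$ acts nontrivially on $T_f^+/\varpi$. So $T_f^-/p^m$ is the module
of $I_p$-coinvariants of $T_f/p^m$, and is determined by $T_f/p^m$.
\end{proof}

\begin{prop}\label{square}
The module $\tX(f)$ is the cokernel of a square matrix over $\Lambda$.
Consequently its Fitting ideal is $\Ch(\tX(f))$.
\end{prop}

\begin{proof}
Put $h^i=\dim_\kappa\tH^i(\bar T)$. We first show that
\begin{equation}\label{count}
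h^1=h^2+1.
\end{equation}
By the Poitou--Tate sequence \cite[(8.6.10)]{NSW}, the cokernel of
$H^2(G_S,\bar T)\to\bigoplus_{\ell\in S}H^2(G_\ell,\bar T)$ is dual to
$H^0(G_S,\bar T^*(1))$, which vanishes by (ii). So \eqref{cone} yields an
exact sequence of finite-dimensional spaces
\begin{multline*}
0\to\bigoplus_{\ell\in\Sigma'}H^0(G_\ell,\bar T)\to\tH^1(\bar T)\to
H^1(G_S,\bar T)\to\bigoplus_{\ell\in\Sigma'}H^1(G_\ell,\bar T)\\
\to\tH^2(\bar T)\to H^2(G_S,\bar T)\to
\bigoplus_{\ell\in\Sigma'}H^2(G_\ell,\bar T)\to0.
\end{multline*}
The local Euler characteristic at each $\ell\neq p$ is zero
\cite[(7.3.1)]{NSW}. As $\bar T$ is odd and has no invariants, the global
formula \cite[(8.7.4)]{NSW} reads
$\dim H^1(G_S,\bar T)-\dim H^2(G_S,\bar T)=1$. This proves \eqref{count}.

Next we show that $Y=\tH^1(\CM)^*$ has a presentation with $h^1$ generators
and at most $h^2$ relations. Let $W=\CM[t]\cong V_f/T_f$. The sequences
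\[
0\to W\to\CM\xrightarrow{\ t\ }\CM\to0,\qquad
0\to\bar T\to W\xrightarrow{\ \varpi\ }W\to0
\]
give
\begin{gather*}
\tH^1(\CM)[t]=\tH^1(W),\qquad \tH^1(W)[\varpi]=\tH^1(\bar T),\qquad
\tH^1(\CM)/t\hookrightarrow\tH^2(W),\\
0\to\tH^1(W)/\varpi\to\tH^2(\bar T)\to\tH^2(W)[\varpi]\to0.
\end{gather*}
By the two equalities $Y/\grn Y$ has dimension $h^1$, so $Y$ is minimally
generated by $h^1$ elements. The number of relations in a minimal
presentation is $\dim\Tor_1^\Lambda(Y,\kappa)$. The Koszul complex of
$(t,\varpi)$ gives an exact sequence
\[
0\to Y[t]/\varpi\to\Tor_1^\Lambda(Y,\kappa)\to(Y/tY)[\varpi]\to0.
\]
The left term is dual to $(\tH^1(\CM)/t)[\varpi]$, a subspace of
$\tH^2(W)[\varpi]$. The right term is dual to $\tH^1(W)/\varpi$. Their
dimensions therefore add up to at most $h^2$.

Finally, $\tX(f)$ is the cokernel of $\Hom_{G_p}(J,\CM^-)^*\to Y$. By Lemma
\ref{at-p} it is the quotient of $Y$ by one element. So it has $h^1$
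generators and at most $h^2+1=h^1$ relations. Adding zero relations if
necessary, we obtain a square presentation matrix $D$.

The Fitting ideal is $(\det D)$. If $\det D=0$, then $\tX(f)$ is not torsion
and its characteristic ideal is $0$. Otherwise the theory of elementary
divisors, applied at each height one prime, shows that the characteristic
ideal is $(\det D)$.
\end{proof}

\subsection{$p$-adic $L$-functions}

We take $\CL_f\in\Lambda$ to be the $p$-adic $L$-function of Amice--V\'elu
and Vishik \cite{MTT}, normalized by the canonical periods $\Omega_f^\pm$ of
\cite[\S3.3.3]{SU} exactly as in \cite[\S2.4]{Sk}. It is well defined up to
$\O^\times$. Its value at a nontrivial finite order character of $\Gamma$ is
a nonzero multiple of the corresponding twisted value $L(f,\chi,1)$. For
$k=2$, Rohrlich's theorem \cite[Thm.~1]{Roh} says that almost all of these
values are nonzero, so $\CL_f\neq0$. Put
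\[
\CL_f^\Sigma=\CL_f\prod_{\ell\in\Sigma\setminus\{p\}}
P_\ell(f,\ell^{-1}\gamma_\ell^{-1}),
\]
where $P_\ell(f,x)$ is $1-a_\ell(f)x+\ell^{k-1}x^2$ if $\ell\nmid N$, and
$1-a_\ell(f)x$ if $\ell\mid N$. These Euler factors are nonzero elements of
$\Lambda$.

\subsection{The main conjecture for good reduction}

We use the following theorem as published.\footnote{Skinner
\cite[\S2.5]{Sk} points out that one citation in the proof in \cite{SU}
should be supplemented by \cite[Thm.~C]{CH}.}

\begin{thm}[{\cite[Thms.~1 and 3.29]{SU}, using \cite[Thm.~17.4]{Kato}}]
\label{KSU}
Let $f$ be an ordinary newform satisfying {\rm(i)--(iii)}, with $p\nmid N$.
Assume that the image of $\rho_f$ contains $\SL_2(\Z_p)$ in some
$\O$-basis of $T_f$. Then $X^\Sigma(f)$ is torsion and
$\Ch^\Sigma(f)=(\CL_f^\Sigma)$ in $\Lambda$, for every finite
$\Sigma\ni p$.
\end{thm}

Call $u\in\GL_2(\O)$ a \emph{transvection} if $(u-1)^2=0$ and
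$u\not\equiv1\pmod\varpi$. By (iii) and \S\ref{galois}, the group
$\rho_f(I_q)$ contains a transvection. So the next lemma shows that the
assumption on the image in Theorem \ref{KSU} is redundant. For $p\geq7$ the
lemma also follows from Dickson's classification and Manoharmayum's theorem
\cite{Man}. That theorem fails for $\SL_2(\F_3)$ and $\SL_2(\F_5)$, and it is
the transvection that rules out the exceptions.

\begin{lem}\label{image}
Let $G\subset\GL_2(\O)$ be a closed subgroup that acts irreducibly on
$\kappa^2$ and contains a transvection. Then $G$ contains a
$\GL_2(\O)$-conjugate of $\SL_2(\Z_p)$.
\end{lem}

\begin{proof}
For transvections $u,v\in G$ put $c(u,v)=\tr((u-1)(v-1))$. Then $c=c(u,v)$
is a unit exactly when the reductions of $u$ and $v$ fix different lines.
In that case there is a basis of $\O^2$ in which
\[
u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
v=\begin{pmatrix}1&0\\c&1\end{pmatrix}.
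\]
For $h=(h_{ij})$ in the group generated by $u$ and $v$ we then have
\begin{equation}\label{conj}
c(u,v^{-1})=-c,\qquad c(u,huh^{-1})=-h_{21}^2,\qquad
c(u,hvh^{-1})=c\,h_{22}^2.
\end{equation}
It suffices to find a pair with $c=1$, since the $\Z_p$-powers of such a
pair generate $\SL_2(\Z_p)$.

We first arrange that $c\equiv1\pmod\varpi$; by \eqref{conj},
$c\equiv\pm1$ will do. Irreducibility provides a pair with $c$ a unit. Let
$\F=\F_p(\bar c)\subset\kappa$. If $\F\neq\F_9$, then the reductions of $u$
and $v$ generate $\SL_2(\F)$, by Dickson's theorem
\cite[Ch.~2, Thm.~8.4]{Gor}. Choose $h$ with $h_{21}\equiv1$ and replace $v$
by $huh^{-1}$. If $\F=\F_9$, replace $v$ by $vuv^{-1}$, which changes $c$ to
$-c^2$. Doing this twice gives $-c^4\equiv\pm1$.

The transvections in $G$ form a compact set, so we may choose a pair for
which $\delta=c-1$ has the least absolute value. Then $\delta\in\varpi\O$.
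The matrix
\[
g=u^2v^{-1}=\begin{pmatrix}1-2c&2\\-c&1\end{pmatrix}
\]
has determinant $1$ and trace $-2\delta$, so $g^2=-(1+2\delta g)$. Choose
$j>0$ with $p\mid 4j+1$, and let $h=g^{2j}$. Then
$h_{22}\equiv\pm(1+2j\delta)\pmod{\delta^2}$, and \eqref{conj} gives
\[
c(u,hvh^{-1})\equiv1+(4j+1)\delta\equiv1\pmod{\varpi\delta}.
\]
Minimality forces $\delta=0$.
\end{proof}

\subsection{Hida families}\label{hida}

Suppose that $N=pM$, so that $k=2$ and $p\nmid M$. After a finite extension
of $L$, the branch of the Hida family through $f$ is given by a local domain
$R$, finite over $\O[\![X]\!]$, and Hecke eigenvalues $\mathbf a_\ell\in R$.
A continuous $\O$-algebra map $\phi:R\to\O$ has \emph{weight} $x\in\Z_p$ if
$\phi(1+X)=(1+p)^x$. We use the following facts. The first three are due to
Hida \cite{Hida}; see also \cite[\S2]{EPW} and \cite[\S2]{GS}.
\begin{itemize}
\item[(H1)] There is a map $\phi_2$ of weight $2$ with
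$\phi_2(\mathbf a_\ell)=a_\ell(f)$ for all $\ell$. If $\phi$ has integer
weight $k'>2$ with $k'\equiv2\pmod{p-1}$, there is an ordinary newform
$f_\phi\in S_{k'}(\Gamma_0(M))$ with
$a_\ell(f_\phi)=\phi(\mathbf a_\ell)$ for all $\ell\neq p$. We put
$f_{\phi_2}=f$.
\item[(H2)] $R$ is \'etale over $\O[\![X]\!]$ at $\ker\phi_2$. Hence, for
$x\in\Z_p$ near $2$, there are maps $\phi_x:R\to\O$ of weight $x$ that
converge uniformly to $\phi_2$ as $x\to2$.
\item[(H3)] As $\bar\rho_f$ is irreducible, there is a free $R$-module $\T$
of rank two with a $G_\Q$-action such that
$\T\otimes_{R,\phi}\O\cong T_{f_\phi}$ for each $\phi$ in (H1).
\item[(H4)] There is an element $\mathbf L\in R[\![\Gamma]\!]$ such that
$\phi(\mathbf L)\in\O^\times\CL_{f_\phi}$ for each $\phi$ in (H1)
\cite[\S3, in particular Prop.~3.4.3]{EPW}. The hypotheses there, that
$\bar\rho_f$ be absolutely irreducible and $p$-distinguished, hold by (i),
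(ii) and oddness.
\end{itemize}

\section{Combining the ingredients}

\subsection{Proof of Theorem A}

Let $f$ be as in Theorem A and fix $\Sigma\ni p$. If $p\nmid N$, the result
is Theorem \ref{KSU} together with Lemma \ref{image}. So let $N=pM$ and
$k=2$. Both $\Ch^\Sigma(f)$ and $(\CL_f^\Sigma)$ are compatible with the
faithfully flat extension of $\Lambda$ obtained by enlarging $L$. We may
therefore assume that \S\ref{hida} applies.

Let $m\geq1$. By (H2) there is an integer $k'>2$ with
$k'\equiv2\pmod{(p-1)p^m}$ and $\phi_{k'}\equiv\phi_2\pmod{p^m}$. Let
$g=f_{\phi_{k'}}$, an ordinary newform of level $M$. By (H3) we have
$T_g/p^m\cong T_f/p^m$. In particular $g$ satisfies (i)--(iii), so
$\Ch^\Sigma(g)=(\CL_g^\Sigma)$ by the case already treated. The sets $S$ and
$\Sigma'$ are the same for $f$ and for $g$. By (H1) the factors $e_\ell$ and
$P_\ell$ for $f$ are congruent modulo $p^m$ to those for $g$. By (H4) the
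elements $\CL_f$ and $\CL_g$ generate the same ideal of $\Lambda/p^m$.

Fitting ideals commute with base change. So Lemma \ref{control} and
Proposition \ref{square} show that $\Ch(\tX(f))$ and $\Ch(\tX(g))$ have the
same image in $\Lambda/p^m$. With Lemma \ref{compare}, this gives equalities
of ideals of $\Lambda/p^m$:
\[
E(f)\,\Ch^\Sigma(f)=E(g)\,\Ch^\Sigma(g)
=\big(E(g)\,\CL_g^\Sigma\big)=\big(E(f)\,\CL_f^\Sigma\big).
\]
The outer terms do not involve $g$, and they agree for every $m$. By Krull's
intersection theorem, $\bigcap_m(I+p^m\Lambda)=I$ for each ideal $I$ of
$\Lambda$. Hence $E(f)\,\Ch^\Sigma(f)=(E(f)\,\CL_f^\Sigma)$ in $\Lambda$.
Cancelling the nonzero element $E(f)$ leaves
\[
\Ch^\Sigma(f)=(\CL_f^\Sigma).
\]
Since $\CL_f^\Sigma\neq0$, the module $X^\Sigma(f)$ is torsion. \qed

\begin{rmk}
The absence of finite submodules, an input in \cite{Sk}, is here a
consequence. When $X^\Sigma(f)$ is torsion, the matrix $D$ of Proposition
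\ref{square} is injective. So $\tX(f)$ has projective dimension at most one,
and has no nonzero finite submodule. By \eqref{framing}, $X^\Sigma(f)$ is a
submodule of $\tX(f)$.
\end{rmk}

\end{document}
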